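\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp conditions for counting in pseudorandom hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly how many link intersections must be controlled in the
counting lemma of Basu and Hopkins for pseudorandom hypergraphs in
high-dimensional expanders, answering their question. We also prove that lemma
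under a weaker expansion hypothesis, and show that our exponents for the
expansion and for the size of the test sets are asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

A basic fact about quasirandom graphs, going back to Thomason~\cite{Tho} and to
Chung, Graham and Wilson~\cite{CGW}, is that edge densities between large vertex
sets control the number of copies of every small graph. Statements of this kind
are called counting lemmas. If a counting lemma stays accurate for large
patterns, then it also yields concentration: the edges spanned by a random tuple
of vertices behave almost like independent events.

Basu and Hopkins~\cite{BH} recently proved such a counting lemma for hypergraphs,
in which the random tuple may be drawn from a sparse high-dimensional expander.
For an arbitrary $k$-uniform hypergraph, the number of edges spanned by a random
$d$-tuple has tails of order $\exp(-\Omega(d/k))$, by work of
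Hoeffding~\cite{Hoe} for independent vertices and of Dikstein and
Hopkins~\cite{DH} for sufficiently strong expanders. For pseudorandom hypergraphs
the counting lemma improves the exponent of the upper tail to $\binom dk$. In this
paper we determine how much pseudorandomness and how much expansion this requires.

Throughout, $2\le k\le d$ are integers, and we abbreviate
\[
 D:=\binom dk\,,\qquad \Delta:=\binom{d-1}{k-1}\,,\qquad M:=\binom{d-2}{k-2}\,.
\]
A \emph{$d$-partite complex} $X$ is a probability distribution on a product
$V_1\times\dots\times V_d$ of finite sets. It is \emph{complete} if it is the
uniform distribution. We write $v=(v_1,\dots,v_d)$ for a sample from~$X$. A
\emph{link} of~$X$ is obtained by conditioning on the values of some (possibly
none) of the coordinates. The \emph{correlation} $\rho(x,y)$ of two random
variables is the least $\rho\ge0$ such that
\[
 \big|\Cov\big(f(x),g(y)\big)\big|\le\rho\sqrt{\Var f(x)\,\Var g(y)}
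\]
for all real functions $f,g$. We use the following form of local spectral
expansion (see~\cite{BH,GLL}): $X$ is a \emph{$\lambda$-product} if in each link
any two free coordinates have correlation at most~$\lambda$.

A \emph{$k$-graph} $\cF$ in~$X$ consists of a set
$\cF_I\subseteq\prod_{i\in I}V_i$ for each $I\in\cK:=\binom{[d]}k$. We put
$\mu_I:=\PP[v_I\in\cF_I]$, and say that $\cF$ has \emph{density}~$\mu$ if
$\mu_I=\mu$ for all~$I$. For a \emph{pattern} $\cH\subseteq\cK$ let
\[
 p(\cH;\cF):=\PP\big[v_I\in\cF_I\text{ for all }I\in\cH\big]\,.
\]

\begin{definition}[pseudorandom]\label{def:pseudo}
Let $\eps,\delta>0$ and $1\le t\le M$. A $k$-graph $\cF$ in~$X$ is
\emph{$(\eps,\delta,t)$-pseudorandom} if the following holds for all $i<j$, with
probabilities conditioned on an arbitrary value of $v_{<i}$. If
$\cT\subseteq\binom{[i-1]}{k-2}$ has at most $t$ members, and $A\subseteq V_i$
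and $B\subseteq V_j$ satisfy $\PP[v_i\in A],\PP[v_j\in B]\ge\eps$, then
\begin{multline*}
 \PP\big[v_i\in A,\ v_j\in B,\ v_{T\cup\{i,j\}}\in\cF_{T\cup\{i,j\}}
   \text{ for all }T\in\cT\big]\\
 \le\PP[v_i\in A,\ v_j\in B]\prod_{T\in\cT}\big(\mu_{T\cup\{i,j\}}+\delta\big)\,.
\end{multline*}
When $t=M$ we say that $\cF$ is \emph{$(\eps,\delta)$-pseudorandom}.
\end{definition}

Thus an intersection of at most $t$ link graphs of~$\cF$ has no dense large
rectangle. For $t=M$ there is no restriction on~$\cT$, and this is the definition
in~\cite{BH}. Basu and Hopkins~\cite[Theorem~1.4]{BH} show that an
$(\eps,\delta)$-pseudorandom $k$-graph in a $\lambda$-product, with all
$\mu_I\ge\mu$, satisfies
\begin{equation}\label{eq:count}
 p(\cH;\cF)\le2\prod_{I\in\cH}(\mu_I+\delta)
\end{equation}
provided that $\eps\le\mu^{\Theta(\Delta)}/(8d^2)$ and
$\lambda\le\mu^{\Theta(D)}/(8d^3)$. They also show that $t=k-2$ intersections do
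not suffice~\cite[Theorem~1.7]{BH}. This leaves a gap between $k-1$ and
$\binom{d-2}{k-2}$, and they ask for a lower bound that matches their definition.

Our two main results answer this question for every pattern. The \emph{top pair}
of $I\in\cK$ consists of its two largest elements. Let $m_{ij}(\cH)=m_{ji}(\cH)$
be the number of members of~$\cH$ with top pair $\{i,j\}$, and set
\[
 \Delta(\cH):=\max_i\sum_{j\ne i}m_{ij}(\cH)\qquad\text{and}\qquad
 e_t(\cH):=\sum_{i<j}\min\{t,m_{ij}(\cH)\}\,.
\]
Then $\Delta(\cH)$ is at most the maximum degree of~$\cH$, and
$\Delta(\cK)=\Delta$. The first result is a stronger counting lemma.

\begin{theorem}[Counting Lemma]\label{thm:count}
Let $\cF$ be an $(\eps,\delta,t)$-pseudorandom $k$-graph in a $d$-partite
$\lambda$-product, let $\cH$ be a pattern, and let $0<\mu\le1$. Assume that
\begin{itemize}
\item $\mu_I\ge\mu$ for all $I\in\cH$,
\item $m_{ij}(\cH)\le t$ for all $i<j$, and
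\item $\eps,\lambda\le10^{-3}d^{-5}\mu^{\Delta(\cH)}$.
\end{itemize}
Then~\eqref{eq:count} holds.
\end{theorem}

Compared with~\cite{BH}, the exponent in the condition on~$\lambda$ is smaller by
a factor of order $d/k$. If $\cF$ has density~$\mu$, then we may drop the second
assumption by keeping only $\min\{t,m_{ij}(\cH)\}$ edges at each top pair. This
gives $p(\cH;\cF)\le2(\mu+\delta)^{e_t(\cH)}$. The second result shows that the
discarded edges can be of no use at all.

\begin{theorem}[all intersections are needed]\label{thm:inter}
Let $1\le t\le M$, let $s\ge M$ be prime, and let $\mu=1/s$. For all
$\eps,\delta>0$ there is an $(\eps,\delta,t)$-pseudorandom $k$-graph~$\cF$ of
density~$\mu$ in a complete complex such that
\[
 p(\cH;\cF)=\mu^{e_t(\cH)}\qquad\text{for every pattern }\cH\,.
\]
\end{theorem}

If $m_{ij}(\cH)>t$ for some pair, then this $k$-graph has
$p(\cH;\cF)\ge s\mu^{|\cH|}$. For large~$s$ and small~$\delta$ it
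violates~\eqref{eq:count} by an arbitrarily large factor. Hence the number of
intersections needed to count~$\cH$ is exactly $\max_{i<j}m_{ij}(\cH)$. For the
complete pattern this is $\binom{d-2}{k-2}$, so the requirement of Basu and
Hopkins cannot be lowered even by one.

\subsection{Applications}

Let $Y$ be the proportion of sets $I\in\cK$ with $v_I\in\cF_I$, and put
\[
 L:=\log_2\frac1{\max\{\eps,\lambda\}}\,.
\]
Part~(a) below extends~\cite[Corollary~1.5]{BH} to weaker expanders. Part~(b)
characterises when an upper tail of this order is guaranteed.

\begin{corollary}[concentration]\label{cor:conc}\mbox{}
\begin{enumerate}
\item[(a)] If $\cF$ is $(\eps,\delta)$-pseudorandom in a $\lambda$-product, all
$\mu_I\ge\mu$, and $\eps,\lambda\le10^{-3}d^{-5}\mu^\Delta$, then
$\PP[Y\ge\EE Y+\delta+\alpha]\le2\exp(-2\alpha^2D)$ for all $\alpha>0$.
\item[(b)] Fix $k$ and $0<\delta<\alpha\le\frac14$. Let $1\le t\le M$ and
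$\eps,\lambda\in(0,\frac12]$ depend on~$d$. The bound
$\PP[Y\ge\frac12+\alpha]\le\exp(-\Omega(d^k))$ holds uniformly over all
$(\eps,\delta,t)$-pseudorandom $k$-graphs of density~$\frac12$ in
$\lambda$-products if and only if $t=\Omega(d^{k-2})$ and $L=\Omega(d^{k-1})$.
\end{enumerate}
\end{corollary}

\subsection{Optimality}

Basu and Hopkins show that their condition on~$\eps$ is tight up to a factor of
order~$k$ in the exponent~\cite[Theorem~1.6]{BH}, and that an expansion
hypothesis is necessary~\cite[Section~5.1]{BH}. At density~$\frac12$,
Theorem~\ref{thm:count} asks for $\eps,\lambda\le2^{-(1+o(1))\Delta}$. For
small~$\delta$ and large $d/k$, both conditions are sharp, including the leading
constant in the exponent.

\begin{theorem}\label{thm:sharp}
For each $0<\gamma\le\frac12$ and $0<\delta\le\gamma^2/50$ there is~$C$ such
that the following holds for all $k\ge2$ and $d\ge Ck$. If $\eps,\lambda>0$ and
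$\max\{\eps,\lambda\}\ge2^{-(1-\gamma)\Delta}$, then some
$(\eps,\delta)$-pseudorandom $k$-graph~$\cF$ of density~$\frac12$ in a
$\lambda$-product has
\[
 p(\cK;\cF)\ge2^{\gamma^2D/16}\big(\tfrac12+\delta\big)^D\,.
\]
\end{theorem}

For fixed~$k$ we can also say how much of the counting lemma survives for any
choice of the three parameters.

\begin{theorem}\label{thm:all}
Let $0<\delta\le\frac14$, $d\ge4k$, $1\le t\le M$ and
$\eps,\lambda\in(0,\frac12]$. Let $P$ be the supremum of $p(\cK;\cF)$ over all
$(\eps,\delta,t)$-pseudorandom $k$-graphs of density~$\frac12$ in $d$-partite
$\lambda$-products. Then
\[
 \log_2\frac1P=\Theta\big(d\cdot\min\{td,\ t+L\}\big)\,,
\]
where the implied constants depend only on $k$ and~$\delta$.
\end{theorem}

Our examples for $t$ and~$\eps$ live in complete complexes. Those for~$\lambda$
use non-uniform distributions, which are also permitted in~\cite{BH}.

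\subsection*{Organisation}
Section~\ref{sec:overview} outlines the arguments, and Section~\ref{sec:prelim}
records facts about correlation and inner products. In Section~\ref{sec:inherit}
we show that expansion survives reweighting. Section~\ref{sec:count} proves
Theorem~\ref{thm:count}. Section~\ref{sec:examples} contains the constructions
and the proof of Theorem~\ref{thm:inter}. The remaining results are deduced in
Section~\ref{sec:sharp}.

\subsection*{Notation}
We write $[d]=\{1,\dots,d\}$, $v_I=(v_i)_{i\in I}$, $v_{<i}=v_{[i-1]}$ and
$v_{\le i}=v_{[i]}$. We only condition on values of positive probability. A
\emph{$K$-weight} is a positive function~$w$ with $\max w\le K\min w$. To
\emph{reweight} a distribution by a positive function is to multiply by that
function and renormalise. An expression $a\pm b$ denotes a number in $[a-b,a+b]$.

\section{Proof Overview}\label{sec:overview}

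As in~\cite{BH}, we prove the counting lemma by revealing $v_1,\dots,v_d$ in
order. Each unrevealed coordinate has a set of values that are still admissible.
For most choices of~$v_i$, pseudorandomness makes all these sets shrink at the
expected rate. The remaining choices are bad. We bound their contribution by
ignoring the new constraints and counting in the host, a device also used for
jumbled graphs in~\cite[Appendix~A]{ABSS}.

The difficulty is that conditioning on~$v_i$ changes the measure of every
admissible set. Each of these roughly $d$ sets might grow by a factor of
up to $\mu^{-\Delta}$, so a worst-case estimate costs a factor exponential in~$D$.
We show that simultaneous growth is too rare to matter. The reason is that a
$\lambda$-product still expands after all its coordinates are reweighted
(Lemma~\ref{lem:inherit}). Indeed, a link with two free coordinates sees only two
of the weights, and these links control all the others. It follows that the
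expectation of a product of weights factorises with small \emph{relative} error
(Lemma~\ref{lem:product}).

In our constructions each pair $(v_i,v_j)$ has a colour, given by an inner
product, and membership in~$\cF_I$ is read off from the colour of the top pair
of~$I$. Intersections of link graphs then correspond to intersections of sets of
colours, which we are free to prescribe. Taking these sets to be $t$-wise
independent gives Theorem~\ref{thm:inter}. To exploit a large~$\eps$ we add rare
vertices that complete every edge in which they come last. To exploit a
large~$\lambda$ we let vertices occasionally copy common hidden data, so that many
constraints coincide.

\section{Preliminaries}\label{sec:prelim}

\subsection{Correlation}
Let $(x,y)$ have finitely supported law~$\pi$ with marginals $\pi_1,\pi_2$. Then
$\rho(x,y)$ is the second singular value of the matrix
\[
 N(x,y)=\frac{\pi(x,y)}{\sqrt{\pi_1(x)\pi_2(y)}}\,,
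\]
indexed by the supports of the marginals, or zero if $x$ or~$y$ is constant. For
$F(y)=\EE[f(x)\mid y]$ we have $\Var F(y)=\Cov(f(x),F(y))$, and so
\begin{equation}\label{eq:var}
 \Var\EE[f(x)\mid y]\le\rho(x,y)^2\Var f(x)\,.
\end{equation}

\begin{lemma}\label{lem:pair}
If $f$ is a $K_1$-weight and $g$ is a $K_2$-weight, then reweighting by
$f(x)g(y)$ multiplies $\rho(x,y)$ by at most $\sqrt{K_1K_2}$.
\end{lemma}

\begin{proof}
The matrix of the reweighted pair is
\[
 \sqrt{\frac{f(x)}{\EE[g\mid x]}}\;N(x,y)\;\sqrt{\frac{g(y)}{\EE[f\mid y]}}\,.
\]
So $N$ is multiplied by diagonal matrices of norms at most
$\sqrt{\max f/\min g}$ and $\sqrt{\max g/\min f}$. Each singular value grows by
at most the product of these norms, which is at most $\sqrt{K_1K_2}$.
\end{proof}

The next inequality is a form of the basic step in Oppenheim's trickling-down
theorem~\cite{Opp}.

\begin{lemma}\label{lem:three}
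If $x$ and~$y$ have correlation at most~$\rho'$ conditionally on each value
of~$z$, then $\rho(x,y)\le\rho'+\rho(x,z)\rho(y,z)$.
\end{lemma}

\begin{proof}
For $f=f(x)$ and $g=g(y)$ of variance one, write
\[
 \Cov(f,g)=\EE\Cov(f,g\mid z)+\Cov\big(\EE[f\mid z],\EE[g\mid z]\big)\,.
\]
By Cauchy--Schwarz, the first term has absolute value at most
$\rho'\,\EE\sqrt{\Var(f\mid z)\Var(g\mid z)}\le\rho'$. By Cauchy--Schwarz
and~\eqref{eq:var}, the second has absolute value at most $\rho(x,z)\rho(y,z)$.
\end{proof}

\subsection{Inner products}
We need a standard consequence of Lindsey's lemma (see~\cite{CG}).

\begin{lemma}\label{lem:lindsey}
Let $\FF$ be a finite field, and let $y\in\FF^n\setminus\{0\}$ and $z\in\FF^n$ be
independent and uniform. For all $A\subseteq\FF^n\setminus\{0\}$,
$B\subseteq\FF^n$ and $R\subseteq\FF$,
\[
 \PP\big[y\in A,\ z\in B,\ \langle y,z\rangle\in R\big]
 \le\frac{|R|}{|\FF|}\,\PP[y\in A,\ z\in B]+2|\FF|^{1-n/2}\,.
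\]
\end{lemma}

\begin{proof}
For a non-trivial additive character~$\psi$, the matrix
$\psi(\langle y,z\rangle)$ has orthogonal rows of length $|\FF|^{n/2}$. Its sum
over $A\times B$ therefore has modulus at most $|\FF|^{3n/2}$. By Fourier
inversion, each value of $\langle y,z\rangle$ is taken at most
$|A||B|/|\FF|+|\FF|^{3n/2}$ times on $A\times B$. Now sum over~$R$ and divide by
the total number of pairs, which is at least $\frac12|\FF|^{2n}$.
\end{proof}

\section{Inheritance of expansion}\label{sec:inherit}

Reweighting coordinates, also known as applying an external field, is a standard
operation in the theory of spectral independence (see~\cite{AJKPV}). The point of
the next lemma is that the loss does not grow with the number of reweighted
coordinates.

\begin{lemma}[Inheritance Lemma]\label{lem:inherit}
Let $X$ be a $d$-partite $\lambda$-product, and let $K\ge1$ satisfy
$\lambda K\le1/(5d)$. Let $S\subseteq[d]$, and let $w_j$ be a $K$-weight on~$V_j$
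for each $j\in S$. If $X$ is reweighted by $\prod_{j\in S}w_j(v_j)$, then any two
coordinates outside~$S$ have correlation at most~$2\lambda$.
\end{lemma}

\begin{proof}
We may assume $d\ge2$ and $\lambda>0$, since the case $\lambda=0$ follows by
taking a limit. Put $c_j=\sqrt K$ for $j\in S$ and $c_j=1$ otherwise. For
$\theta\in[0,1]$ let $X_\theta$ be $X$ reweighted by
$\prod_{j\in S}w_j^\theta$. For $0\le s\le d-2$ let $r_s(\theta)$ be the maximum
of $\rho(v_a,v_b)/(c_ac_b)$ over all links of~$X_\theta$ with $s$ fixed
coordinates and all distinct free coordinates $a,b$. Let
$r(\theta)=\max_sr_s(\theta)$. All the $X_\theta$ have the same support, so $r$ is
continuous. Also $r(0)\le\lambda$.

A link of~$X_\theta$ with only two free coordinates arises from a link of~$X$ by
reweighting these two coordinates. Hence $r_{d-2}(\theta)\le\lambda$ by
Lemma~\ref{lem:pair}. In a link with $s<d-2$ fixed coordinates we choose a third
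free coordinate~$h$, and Lemma~\ref{lem:three} gives
\[
 \rho(v_a,v_b)\le r_{s+1}(\theta)c_ac_b+r_s(\theta)^2c_ac_bc_h^2\,.
\]
Thus $r_s(\theta)\le r_{s+1}(\theta)+Kr(\theta)^2$, and summing these
inequalities yields
\[
 r(\theta)\le\lambda+dKr(\theta)^2\,.
\]
As $\lambda+4dK\lambda^2<2\lambda$, the function~$r$ never takes the
value~$2\lambda$. By continuity $r(1)<2\lambda$, which implies the lemma.
\end{proof}

\begin{lemma}[products of weights]\label{lem:product}
Let $X$ be a $d$-partite $\lambda$-product, let $\lambda K\le1/(5d)$, and let
$w_j$ be a $K$-weight on~$V_j$ for each $j\in[d]$. Then
\[
 \EE\prod_jw_j(v_j)=e^{\pm2d^2\lambda K}\prod_j\EE w_j(v_j)\,.
\]
\end{lemma}

\begin{proof}
Let $Z(S)=\EE\prod_{j\in S}w_j(v_j)$. Fix $a<b$, and let $\EE'$ denote
expectation after reweighting by $\prod_{j<a}w_j$. Every $K$-weight satisfies
$\EE'[w^2]\le K(\EE'w)^2$. So Lemma~\ref{lem:inherit} gives
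\[
 \frac{Z([a]\cup\{b\})\,Z([a-1])}{Z([a])\,Z([a-1]\cup\{b\})}
 =\frac{\EE'[w_aw_b]}{\EE'w_a\,\EE'w_b}=1\pm2\lambda K=e^{\pm4\lambda K}\,.
\]
For fixed~$b$, the product of the left-hand side over $a<b$ telescopes to
$Z([b])/\big(Z([b-1])Z(\{b\})\big)$. The product over all $\binom d2$ pairs is
therefore $Z([d])/\prod_bZ(\{b\})$.
\end{proof}

We use this in the following form. It says that a small set of values of~$v_1$
contributes little, even if those values enlarge many other sets.

\begin{lemma}\label{lem:average}
Let $0<\kappa\le1$, and let $X$ be a $\lambda$-product with at most $d$ parts,
where $\lambda\le\kappa/(10d)$. Let $A_j\subseteq V_j$ for each~$j$, and let
$\kappa_j\ge\kappa$ for each $j>1$. Then
\begin{multline*}
 \EE\Big[\mathbf 1_{A_1}(v_1)\prod_{j>1}\big(\PP[v_j\in A_j\mid v_1]+\kappa_j\big)\Big]\\
 \le e^{8d^2\lambda/\kappa}\big(\PP[v_1\in A_1]+\kappa\big)
 \prod_{j>1}\big(\PP[v_j\in A_j]+\kappa_j\big)\,.
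\end{multline*}
\end{lemma}

\begin{proof}
The functions $w_1=\mathbf 1_{A_1}+\kappa$ and $w_j=\mathbf 1_{A_j}+\kappa_j$ are
$(2/\kappa)$-weights. Links of a $\lambda$-product are $\lambda$-products, so
Lemma~\ref{lem:product} applies conditionally on~$v_1$ and gives
\[
 \prod_{j>1}\EE[w_j\mid v_1]\le e^{4d^2\lambda/\kappa}\,
 \EE\Big[\prod_{j>1}w_j\Bigm|v_1\Big]\,.
\]
Multiply by $\mathbf 1_{A_1}\le w_1$, take expectations, and apply
Lemma~\ref{lem:product} to~$X$.
\end{proof}

\section{The Counting Lemma}\label{sec:count}

We group together all constraints with the same top pair. This leads to the
following statement, which does not mention~$k$.

\begin{lemma}\label{lem:core}
Let $X$ be a $d$-partite $\lambda$-product and $\eps,Q>0$. For $i<j$ let $E_{ij}$
be an event determined by $v_{\le i}$ and~$v_j$, and let
$q_{ij}=q_{ji}\in(0,1]$. Assume that
\begin{enumerate}
\item[(i)] for all $i<j$, conditionally on any value of $v_{<i}$, we have
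\[
 \PP[E_{ij},\ v_i\in A,\ v_j\in B]\le q_{ij}\,\PP[v_i\in A,\ v_j\in B]
\]
whenever $\PP[v_i\in A],\PP[v_j\in B]\ge\eps$,
\item[(ii)] $\prod_{j\ne i}q_{ij}\ge Q$ for all~$i$, and
\item[(iii)] $\eps,\lambda\le10^{-3}d^{-5}Q$.
\end{enumerate}
Then $\PP\big[\bigcap_{i<j}E_{ij}\big]\le2\prod_{i<j}q_{ij}$.
\end{lemma}

\begin{proof}
Set $\eta=1/(8d^2)$ and $\kappa=\eta Q/3$. By~(iii),
\begin{equation}\label{eq:const}
 \eps,\lambda\le\tfrac12\eta^2Q\,,\qquad d\eps\le\kappa\,,\qquad
 8d^3\lambda/\kappa\le\tfrac15\,.
\end{equation}
For $0\le i<j$ let $N_j^i$ be the set of values of~$v_j$ for which
$E_{1j},\dots,E_{ij}$ all hold. This set is determined by $v_{\le i}$. Let
\[
 a_j^i:=\PP[v_j\in N_j^i\mid v_{\le i}]\,,\qquad
 Q_j^i:=\prod_{h\le i}q_{hj}\,,\qquad P_i:=\prod_{j>i}q_{ij}\quad(i\ge1)\,.
\]
By~(ii) we have $Q_j^i\ge Q$ and $P_iQ_i^{i-1}\ge Q$. We track the quantity
\[
 \Phi_i:=\prod_{h\le i}\mathbf 1\big[v_h\in N_h^{h-1}\big]
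 \prod_{j>i}\big(a_j^i+\eta Q_j^i\big)\,.
\]
Then $\Phi_0=(1+\eta)^d$, and $\Phi_d$ is the indicator of
$\bigcap_{i<j}E_{ij}$. We shall show that
\begin{equation}\label{eq:step}
 \EE[\Phi_i\mid v_{<i}]\le e^{8d^2\lambda/\kappa}(1+\eta)^dP_i\,\Phi_{i-1}
 \qquad\text{for each }i\in[d]\,.
\end{equation}
This suffices, because iterating it and using~\eqref{eq:const} gives
\[
 \EE\Phi_d\le\exp\big(d\eta+d^2\eta+\tfrac15\big)\prod_iP_i\le2\prod_{i<j}q_{ij}\,.
\]

Fix $i$ and a value of $v_{<i}$. All probabilities below are conditioned on this
value. For $j>i$ let $b_j:=\PP[v_j\in N_j^{i-1}\mid v_i]$. Both $a_j^i$ and~$b_j$
are functions of~$v_i$, with $a_j^i\le b_j$ and $\EE b_j=a_j^{i-1}$. Call a value
of~$v_i$ \emph{bad for~$j$} if
\[
 a_j^i>q_{ij}b_j+\eta^2Q\,.
\]

\begin{claim}\label{clm:bad}
For each $j>i$, the probability that $v_i$ is bad for~$j$ is at most~$\eps$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:bad}]
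Let $A$ be the set of values that are bad for~$j$. Suppose first that
$a_j^{i-1}\ge\eps$. If $\PP[v_i\in A]>\eps$, then (i) applies to $A$ and
$B=N_j^{i-1}$. It gives $\EE[\mathbf 1_Aa_j^i]\le q_{ij}\EE[\mathbf 1_Ab_j]$,
contrary to the definition of~$A$.

Now suppose that $a_j^{i-1}<\eps$. On~$A$ we have $b_j\ge a_j^i>\eta^2Q$, so
$b_j-\EE b_j>\frac12\eta^2Q$ by~\eqref{eq:const}. By~\eqref{eq:var} we have
$\Var b_j\le\lambda^2\eps$. Chebyshev's inequality and~\eqref{eq:const} give
$\PP[v_i\in A]\le\lambda^2\eps/(\frac12\eta^2Q)^2\le\eps$.
\end{proof}

Let $W$ be the set of values that are bad for some $j>i$. By the claim,
$\PP[v_i\in W]\le d\eps\le\kappa$. Put
\[
 \Psi:=\prod_{j>i}\big(b_j+\eta Q_j^{i-1}\big)\,.
\]
For every value of~$v_i$ we have $\prod_{j>i}(a_j^i+\eta Q_j^i)\le\Psi$. If
$v_i\notin W$, then $Q\le Q_j^i=q_{ij}Q_j^{i-1}$ gives the better estimate
\[
 a_j^i+\eta Q_j^i\le q_{ij}b_j+(1+\eta)\eta Q_j^i
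 \le(1+\eta)q_{ij}\big(b_j+\eta Q_j^{i-1}\big)
\]
for each $j>i$. Consequently
\[
 \mathbf 1\big[v_i\in N_i^{i-1}\big]\prod_{j>i}\big(a_j^i+\eta Q_j^i\big)
 \le(1+\eta)^dP_i\,\mathbf 1\big[v_i\in N_i^{i-1}\big]\Psi
 +\mathbf 1[v_i\in W]\,\Psi\,.
\]
We apply Lemma~\ref{lem:average} to each term on the right, in the link
of~$v_{<i}$, with $v_i$ as first coordinate and with $A_j=N_j^{i-1}$ and
$\kappa_j=\eta Q_j^{i-1}$ for $j>i$. This is permitted by~\eqref{eq:const}. The
expectation of the left-hand side is thus at most
\[
 e^{8d^2\lambda/\kappa}\Big((1+\eta)^dP_i\big(a_i^{i-1}+\kappa\big)+2\kappa\Big)
 \prod_{j>i}\big(a_j^{i-1}+\eta Q_j^{i-1}\big)\,.
\]
Since $3\kappa=\eta Q\le\eta P_iQ_i^{i-1}$ and $P_i\le1$, the middle factor is at
most $(1+\eta)^dP_i(a_i^{i-1}+\eta Q_i^{i-1})$. This proves~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\cH_{ij}$ consist of the members of~$\cH$ with top pair $\{i,j\}$. Let
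$E_{ij}$ be the event that $v_I\in\cF_I$ for all $I\in\cH_{ij}$, and let
$q_{ij}=\min\big\{1,\prod_{I\in\cH_{ij}}(\mu_I+\delta)\big\}$. As
$|\cH_{ij}|\le t$, Definition~\ref{def:pseudo} gives condition~(i) of
Lemma~\ref{lem:core}. Conditions (ii) and~(iii) hold with
$Q=\mu^{\Delta(\cH)}$. The lemma now yields~\eqref{eq:count}.
\end{proof}

\section{Pseudorandom hypergraphs with too many copies}\label{sec:examples}

All our examples use the following complex. Take a finite field~$\FF$, a
non-empty finite set~$H$, a set $U\subseteq[d]$, a number
$\lambda\in[0,\frac12]$, and positive integers $n_1,\dots,n_d$. A vertex of~$V_j$
is a tuple
\[
 v_j=(h_j,y_j,z_{1j},\dots,z_{j-1,j})\qquad\text{with}\qquad
 h_j\in H,\quad y_j\in\FF^{n_j}\setminus\{0\},\quad z_{ij}\in\FF^{n_i}\,.
\]
To sample~$v$, choose all $h_j$ and~$y_j$, and auxiliary vectors
$z_i^*,z'_{ij}\in\FF^{n_i}$, independently and uniformly. Each $j\in U$
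independently \emph{copies} with probability~$\lambda$, and the other indices
never copy. If $j$ copies, set $z_{ij}=z_i^*$ for all $i<j$. Otherwise set
$z_{ij}=z'_{ij}$ for all $i<j$. Call the resulting complex~$X$. It is complete
when $U=\emptyset$. Define the \emph{colours}
\[
 \chi_{ij}:=\langle y_i,z_{ij}\rangle\qquad\text{and}\qquad
 \chi_i^*:=\langle y_i,z_i^*\rangle\,.
\]

\begin{lemma}\label{lem:complex}
The complex~$X$ has the following properties.
\begin{enumerate}
\item[(i)] It is a $\lambda$-product.
\item[(ii)] Condition on all $h_j$ and on which indices copy. Then the $\chi_i^*$,
together with the $\chi_{ij}$ for which $j$ does not copy, are independent and
uniform on~$\FF$. If $j$ copies, then $\chi_{ij}=\chi_i^*$.
\item[(iii)] Given $\eps,\xi>0$, we can choose $n_1,\dots,n_d$ so that the
following holds for all $i<j$, conditionally on any value of $v_{<i}$. If
$R\subseteq\FF$ and $\PP[v_i\in A],\PP[v_j\in B]\ge\eps$, then
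\[
 \PP[v_i\in A,\ v_j\in B,\ \chi_{ij}\in R]
 \le\Big(\frac{|R|}{|\FF|}+\xi\Big)\PP[v_i\in A,\ v_j\in B]\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), note that $v_1,\dots,v_d$ are independent given $z^*=(z_i^*)_i$. So
passing to a link changes the law of~$z^*$, but not the law of the free
coordinates given~$z^*$. Fix a link and two free coordinates $a,b$. If one of them
is outside~$U$, then they are independent. Otherwise, given $f(v_a)$ and
$g(v_b)$, let $\tilde f=\EE[f\mid z^*,\ a\text{ copies}]$, and define $\tilde g$
in the same way. Then $\EE[f\mid z^*]$ is $\lambda\tilde f$ plus a constant, and
similarly for~$g$. Hence $\Cov(f,g)=\lambda^2\Cov(\tilde f,\tilde g)$. Whether $a$
copies is independent of~$z^*$, so
\[
 \Var f\ge\lambda\Var(f\mid a\text{ copies})\ge\lambda\Var\tilde f\,,
\]
and likewise for~$g$. Cauchy--Schwarz now gives
$|\Cov(f,g)|\le\lambda\sqrt{\Var f\Var g}$.

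Part~(ii) follows by conditioning also on the non-zero vectors~$y_i$.

For~(iii), condition on $v_{<i}$. If we also fix all entries of $v_i$ and~$v_j$
except $y_i$ and~$z_{ij}$, then these two remain independent and uniform, because
$z_i^*$ and~$z'_{ij}$ appear nowhere in what was fixed. Applying
Lemma~\ref{lem:lindsey} and averaging over the fixed entries gives
\begin{equation}\label{eq:additive}
 \PP[v_i\in A,\ v_j\in B,\ \chi_{ij}\in R]
 \le\frac{|R|}{|\FF|}\PP[v_i\in A,\ v_j\in B]+2|\FF|^{1-n_i/2}\,.
\end{equation}
Let $K_i=|\FF|^{n_1+\dots+n_{i-1}}$. Given $z_{1j},\dots,z_{i-1,j}$, the other
entries of~$v_j$ are jointly uniform. Therefore
$\eps\le\PP[v_j\in B]\le K_i|B|/|V_j|$. With probability at least~$\frac12$,
independently of~$v_i$, the index~$j$ does not copy, and then $v_j$ is uniform and
independent of~$v_i$. So $\PP[v_i\in A,\ v_j\in B]\ge\eps^2/(2K_i)$.
By~\eqref{eq:additive}, it suffices to choose $n_1,\dots,n_d$ successively so that
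$2|\FF|^{1-n_i/2}\le\xi\eps^2/(2K_i)$.
\end{proof}

A \emph{palette} is a family of $M$ sets $R_T\subseteq\FF$, indexed by
$T\in\binom{[d-2]}{k-2}$. It defines a $k$-graph in~$X$: if $I=T\cup\{i,j\}$ has
top pair $i<j$, then
\begin{equation}\label{eq:palette}
 v_I\in\cF_I\quad\Longleftrightarrow\quad\chi_{ij}\in R_T\,.
\end{equation}
By Lemma~\ref{lem:complex}(ii), $\mu_I$ is the density of~$R_T$ in~$\FF$. The
constraints in Definition~\ref{def:pseudo} say that
$\chi_{ij}\in\bigcap_{T\in\cT}R_T$, so pseudorandomness can be checked with
Lemma~\ref{lem:complex}(iii). The case $\cT=\emptyset$ is always trivial. We take
$|H|=1$ unless stated otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
We use the polynomial construction of $t$-wise independent events~\cite{Jof}.
Let $U=\emptyset$ and $|\FF|=s^t$. Identify~$\FF$, as a set, with the polynomials
of degree less than~$t$ over~$\FF_s$. Since $s\ge M$, we can choose distinct
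points $x_T\in\FF_s$. Let $R_T$ consist of the polynomials that vanish at~$x_T$.
The intersection of any $m$ of these sets has density $\mu^{\min\{m,t\}}$.

Apply Lemma~\ref{lem:complex}(iii) with $\xi=\delta\mu^t$. For $1\le m\le t$ we
have $\mu^m+\xi\le(\mu+\delta)^m$, so the $k$-graph~\eqref{eq:palette} is
$(\eps,\delta,t)$-pseudorandom. The colours~$\chi_{ij}$ are independent and
uniform, and hence
\[
 p(\cH;\cF)=\prod_{i<j}\mu^{\min\{t,m_{ij}(\cH)\}}=\mu^{e_t(\cH)}\,.\qedhere
\]
\end{proof}

The next lemma collects the examples of density~$\frac12$.

\begin{lemma}\label{lem:half}
Let $0<\delta\le\frac14$, $\eps,\lambda\in(0,\frac12]$, $1\le t\le M$ and
$1\le u\le d$. There are $(\eps,\delta,t)$-pseudorandom $k$-graphs of
density~$\frac12$ for which $p(\cK;\cF)$ is at least
\begin{enumerate}
\item[(a)] $(\delta2^{-t-1})^{\binom d2}$, in a complete complex,
\item[(b)] $(\lambda\delta2^{-t-1})^d$, in a $\lambda$-product,
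\item[(c)] $\lambda^u\,2^{-\Delta-\binom{d-u}k}$, in a $\lambda$-product,
\item[(d)] $(\eps\delta2^{-t-1})^u\,2^{-\binom{d-u}k}$, in a complete complex.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:complex}(iii) with $\xi=\delta2^{-t}$ throughout. Note
that
\begin{equation}\label{eq:slack}
 2^{-m}+2\xi\le\big(\tfrac12+\delta\big)^m\qquad\text{for }1\le m\le t\,.
\end{equation}
We use two palettes. In the \emph{independent} palette $|\FF|=2^M$, and each of
the $2^M$ possible patterns of membership in the sets~$R_T$ occurs once. For the
\emph{clumped} palette let $\beta$ be the power of two with
$\xi/2<\beta\le\xi$, and let $|\FF|=2^M/\beta$. Put a $\beta$-fraction of~$\FF$
into all the sets~$R_T$, put another $\beta$-fraction into none, and divide the
rest evenly among the $2^M$ membership patterns.

In both palettes each set has density~$\frac12$, and any $m$ sets have an
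intersection of density at most $2^{-m}+\xi$. By~\eqref{eq:slack}, both give
$(\eps,\delta,t)$-pseudorandom $k$-graphs. We estimate $p(\cK;\cF)$ using
Lemma~\ref{lem:complex}(ii).

For~(a), take the clumped palette and $U=\emptyset$. With probability at least
$\beta^{\binom d2}$, every $\chi_{ij}$ lies in every~$R_T$.

For~(b), take the clumped palette and $U=[d]$. With probability at least
$\lambda^d\beta^d$, all indices copy and every $\chi_i^*$ lies in every~$R_T$.

For~(c), take the independent palette and $U=\{d-u+1,\dots,d\}$. With
probability~$\lambda^u$ all indices in~$U$ copy. In that case all edges
meeting~$U$ are present provided that $\chi_i^*\in R_T$ for all $i<d$ and
$T\in\binom{[i-1]}{k-2}$. These are $\sum_{i<d}\binom{i-1}{k-2}=\Delta$
conditions. The edges avoiding~$U$ give $\binom{d-u}k$ more. All these conditions
are independent and have probability~$\frac12$.

For~(d), take the independent palette and $U=\emptyset$. Let $\beta'$ be the power
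of two with $\eps\xi/2<\beta'\le\eps\xi$. Let $|H|=1/\beta'$, and name two
elements of~$H$ by $+$ and~$-$. For sets $I$ with largest element $j>d-u$ we
modify~\eqref{eq:palette}: we put $v_I$ into~$\cF_I$ whenever $h_j=+$, and remove
it whenever $h_j=-$. The density remains~$\frac12$. The left-hand side of the
inequality in Definition~\ref{def:pseudo} increases by at most
\[
 \PP[v_i\in A,\ h_j=+]=\beta'\,\PP[v_i\in A]\le\xi\,\PP[v_i\in A,\ v_j\in B]\,.
\]
Before the modification it was at most
$(2^{-|\cT|}+\xi)\PP[v_i\in A,\ v_j\in B]$, so by~\eqref{eq:slack} the new
$k$-graph is still pseudorandom. With probability $(\beta')^u$ we have $h_j=+$
for all $j>d-u$, and then only $\binom{d-u}k$ independent conditions remain.
\end{proof}

\section{Sharpness and concentration}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Decreasing $\eps$ and~$\lambda$ only strengthens the statement, so we may assume
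that $\max\{\eps,\lambda\}=2^{-(1-\gamma)\Delta}$. Let
$u=\lfloor\gamma d/(4k)\rfloor$. For $d>k$ we have $M\le k\Delta/d$ and
$\Delta\ge d-1$. So for large enough~$C$ we have $\eps,\lambda\le\frac12$ and
\[
 u\ge\frac{\gamma d}{6k}\,,\qquad u\ge\frac8\gamma\,,\qquad
 M+1+\log_2\frac1\delta\le\frac{\gamma\Delta}8\,.
\]
Apply Lemma~\ref{lem:half} with $t=M$, using part~(c) if $\lambda\ge\eps$ and
part~(d) otherwise. In both cases
\[
 \log_2p(\cK;\cF)\ge-(1-\gamma)u\Delta-\tfrac\gamma8u\Delta-\binom{d-u}k\,.
\]
By inclusion--exclusion,
\[
 D-\binom{d-u}k\ge u\Delta-\binom u2M\ge\Big(1-\frac{uk}{2d}\Big)u\Delta
 \ge\big(1-\tfrac\gamma8\big)u\Delta\,.
\]
Since $D=d\Delta/k$, we obtain
$\log_2p(\cK;\cF)\ge-D+\frac34\gamma u\Delta\ge-D+\frac18\gamma^2D$. On the other
hand $\log_2(\frac12+\delta)^D\le-D+3\delta D\le-D+\frac1{16}\gamma^2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
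Lemma~\ref{lem:half}(a) gives $\log_2(1/P)=O(td^2)$. Part~(b) if
$\lambda\ge\eps$, and part~(d) with $u=d$ otherwise, gives
$\log_2(1/P)=O(d(t+L))$.

For the other direction let $\cF$ be as in the statement. Fix a family
$\cT\subseteq\binom{[\lfloor d/2\rfloor]}{k-2}$ of size
\[
 t':=\min\Big\{t,\binom{\lfloor d/2\rfloor}{k-2}\Big\}=\Omega(t)\,.
\]
For $d/2<i<j$ let $E_{ij}$ be the event that
$v_{T\cup\{i,j\}}\in\cF_{T\cup\{i,j\}}$ for all $T\in\cT$. Given
$2\le b\le d/2$, we can find at least $d/(4b)$ disjoint \emph{blocks} of $b$
consecutive indices above~$d/2$. Call a block \emph{full} if $E_{ij}$ holds for
all $i<j$ in it. Then $p(\cK;\cF)$ is at most the probability that all blocks are
full. We bound this one block at a time, conditioning on all earlier coordinates.

If $L<64t$, take $b=2$. By Definition~\ref{def:pseudo} with $A=V_i$ and $B=V_j$,
each block is full with conditional probability at most $(3/4)^{t'}$. Hence
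$\log_2(1/P)=\Omega(td)=\Omega(d(t+L))$.

If $L\ge64t$, take $b=\min\{\lfloor d/2\rfloor,\lfloor L/(16t)\rfloor\}\ge4$. The
conditional law of a block is a $b$-partite $\lambda$-product, and
\[
 \eps,\lambda\le2^{-16tb}\le10^{-3}b^{-5}2^{-tb}\,.
\]
So Lemma~\ref{lem:core} applies with $q_{ij}=(3/4)^{t'}$ and $Q=2^{-tb}$. Each
block is therefore full with conditional probability at most
$2(3/4)^{t'\binom b2}\le(3/4)^{t'\binom b2/2}$. This gives
$\log_2(1/P)=\Omega(tbd)=\Omega(d\min\{td,L\})$, as required.
\end{proof}

Finally we pass from counting to concentration. The method is
standard~\cite{IK}, as is its combination with H\"older's inequality~\cite{Jan}.

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
Let $q_I=\min\{1,\mu_I+\delta\}$, and let $S_\cH$ be the number of $I\in\cH$ with
$v_I\in\cF_I$. Suppose that $\cH$ meets the hypotheses of
Theorem~\ref{thm:count}. Then so does each $\cH'\subseteq\cH$, and after dropping
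the edges with $q_I=1$ we get $p(\cH';\cF)\le2\prod_{I\in\cH'}q_I$. For
$\theta\ge0$ it follows that
\begin{align*}
 \EE e^{\theta S_\cH}
 &=\sum_{\cH'\subseteq\cH}(e^\theta-1)^{|\cH'|}p(\cH';\cF)\\
 &\le2\prod_{I\in\cH}\big(1+(e^\theta-1)q_I\big)
 \le2\exp\Big(\theta\sum_{I\in\cH}q_I+\frac{\theta^2|\cH|}8\Big)\,.
\end{align*}
The last step uses Hoeffding's inequality
$1+(e^\theta-1)q\le e^{\theta q+\theta^2/8}$ for $q\in[0,1]$
(see~\cite{Hoe}). If $\cK$ is partitioned into $R$ such patterns, then H\"older's
inequality gives
$\EE e^{\theta S_\cK}\le2\exp(\theta\sum_Iq_I+R\theta^2D/8)$. For $\alpha'>0$,
Markov's inequality with $\theta=4\alpha'/R$ now yields
\begin{equation}\label{eq:tail}
 \PP[Y\ge\EE Y+\delta+\alpha']\le2\exp\big(-2(\alpha')^2D/R\big)\,.
\end{equation}
Part~(a) is the case $R=1$.

For~(b), suppose first that $t=\Omega(d^{k-2})$ and $L=\Omega(d^{k-1})$. Choose a
constant integer~$r$ such that $M\le rt$ and $M\lceil d/r\rceil\le L/2$ for all
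large~$d$. Enumerate the sets with each top pair $\{i,j\}$, and put the $a$th of
them into the class $(a\bmod r,\ i+j\bmod r)$. Each of the $r^2$ classes~$\cH$ has
all $m_{ij}(\cH)\le t$ and $\Delta(\cH)\le L/2$. For large~$d$ we have
$2^{-L/2}\le10^{-3}d^{-5}$, so each class meets the hypotheses of
Theorem~\ref{thm:count}. Now apply~\eqref{eq:tail} with $R=r^2$ and
$\alpha'=\alpha-\delta$.

Conversely, $\PP[Y\ge\frac12+\alpha]\ge p(\cK;\cF)$. So by Theorem~\ref{thm:all}
the stated bound forces $\min\{td,t+L\}=\Omega(d^{k-1})$. As $t\le d^{k-2}$, this
means that $t=\Omega(d^{k-2})$ and $L=\Omega(d^{k-1})$.
\end{proof}

\end{document}
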